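\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\begin{abstract}
Gr\"ochenig and Klotz proved that a differential subalgebra of a unital
$C^*$-algebra admits norm-controlled inversion. We give a short proof of
their theorem, in which the Leibniz inequality is averaged over all
factorizations of a power. The proof also improves the estimate: the
differential norm of $a\inv$ grows at most linearly with the differential
norm of $a$ and polynomially with the condition number of $a$.
\end{abstract}

\title{Norm-Controlled Inversion in Differential Subalgebras by Averaging}
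\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a smooth element of a Banach algebra is invertible, its inverse tends
to be smooth as well. The problem of norm-controlled inversion, which goes
back to Nikolski~\cite{Nik99}, asks for a bound on the smoothness norm of the
inverse in terms of data that are easier to compute.

The model case is the algebra $C^1(\bT)$ with the norm
$\norm{f}_{C^1}=\norm{f}_\infty+\norm{f'}_\infty$. If $\norm{f}_\infty<1$,
then the product rule gives
$\norm{f^{n+1}}_{C^1}\le(n+1)\norm{f}_\infty^n\norm{f}_{C^1}$, and summation
of the geometric series yields
\begin{equation}\label{eq:model}
  \Big\lVert\frac{1}{1-f}\Big\rVert_{C^1}
  \le 1+\frac{\norm{f}_{C^1}}{(1-\norm{f}_\infty)^2}\,.
\end{equation}

The abstract substitute for the product rule is a differential
norm~\cite{BC91,KS94}. This is a norm on a subalgebra $\mA$ of a Banach
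algebra $\mB$ such that
\begin{equation}\label{eq:diff}
  \norm{ab}_\mA\le C\big(\norm{a}_\mA\norm{b}_\mB+\norm{b}_\mA\norm{a}_\mB\big)
  \qquad\text{for all }a,b\in\mA\,.
\end{equation}
Let $\kappa(a)=\norm{a}_\mB\norm{a\inv}_\mB$ denote the condition number.
For a differential $*$-subalgebra of a $C^*$-algebra, Gr\"ochenig and
Klotz~\cite[Theorem~1.1]{GK13} found constants $\gamma_1,\dots,\gamma_5$,
depending only on $C$, such that
\begin{equation}\label{eq:GK}
  \norm{a\inv}_\mA\le\frac{\norm{a}_\mA}{\norm{a}_\mB^2}\,
  \max\Big\{\gamma_1\exp\big(\gamma_2\ln^2\kappa(a)\big),\;
  \gamma_3\exp\Big(\gamma_4\ln^2\Big(\gamma_5
  \frac{\norm{a}_\mA^2}{\norm{a}_\mB^2}\Big)\Big)\Big\}
\end{equation}
whenever $\kappa(a)\ge5$. They expand the exponents of a Neumann series in
base $2$, bound the series by an infinite product, and analyze this product
by means of the incomplete Gamma function. Samei and Shepelska~\cite{SS19}
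adapted the product to a weaker condition than \eqref{eq:diff}. Shin and
Sun~\cite[Theorem~4.1]{ShS19} weakened the condition further and gave the
shortest argument known to us. It avoids the product, but still needs a
recursion along the digits of the exponent, and it leads to a Gamma function
whose argument depends on $a$.

Our observation is that \eqref{eq:model} holds for every differential norm,
with the exponent $2C$ in place of $2$. This takes one induction, and it gives
the following form of the theorem.

\begin{thm}\label{main}
Let $\mB$ be a unital $C^*$-algebra and let $\mA\subseteq\mB$ be a Banach
$*$-algebra with the same unit and involution, whose norm satisfies
\eqref{eq:diff}. If $a\in\mA$ is invertible in $\mB$, then $a\inv\in\mA$ and
\begin{equation}\label{eq:main}
  \norm{a\inv}_\mA\le C(2C+3)\,\frac{\norm{a}_\mA}{\norm{a}_\mB^2}\,
  \kappa(a)^{4C}\,.
\end{equation}
\end{thm}

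We add some comments.

(i) Theorem~\ref{main} contains \eqref{eq:GK}. Indeed, if $\kappa(a)\ge5$,
then $\ln\kappa(a)\le\ln^2\kappa(a)$, so \eqref{eq:GK} holds with
$\gamma_1=C(2C+3)$, $\gamma_2=4C$, and arbitrary $\gamma_3,\gamma_4,\gamma_5>0$.
Neither the second term of the maximum nor the restriction on $\kappa(a)$ is
needed in \eqref{eq:main}.

(ii) Since $\norm{a}_\mB\le\norm{a}_\mA$ and $4C\ge2$ (see
Section~\ref{sec:conv}), we have
$\norm{a\inv}_\mA\le h(\norm{a}_\mA,\norm{a\inv}_\mB)$ with the control function
\[
  h(x,y)=C(2C+3)\,x^{4C-1}y^{4C}\,.
\]
Polynomial control of this kind was obtained in~\cite{GK14} from additional
structure, such as a derivation or an automorphism group. It is in fact a
consequence of \eqref{eq:diff} alone.

(iii) The inverse-closedness of $\mA$ is part of the conclusion. The proof
does not use it.

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{main}.
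In Section~\ref{sec:const} we vary one line of that proof to improve the
dependence on $C$ and to recover the particular values of the constants
in~\cite{GK13}. Section~\ref{sec:rel} discusses the scope of the method.

\section{Norm Control in Differential Subalgebras}\label{sec:proof}

\subsection{Differential Norms}\label{sec:conv}

We write $e$ for the common unit and use the same normalizations
as~\cite{GK13}, namely $\norm{e}_\mA=\norm{e}_\mB=1$ and
$\norm{a^*}_\mA=\norm{a}_\mA$. Setting $a=b=e$ in \eqref{eq:diff} shows that
$2C\ge1$. If $\mB$ is a $C^*$-algebra, then $\norm{a}_\mB\le\norm{a}_\mA$,
because the spectral radii satisfy
$\norm{a}_\mB^2=\rho_\mB(a^*a)\le\rho_\mA(a^*a)\le\norm{a}_\mA^2$.

\subsection{The Neumann Series}

The following lemma holds for every pair of Banach algebras
$\mA\subseteq\mB$ with a common unit that satisfies \eqref{eq:diff}.

\begin{lem}\label{neumann}
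If $c\in\mA$ and $q=\norm{c}_\mB<1$, then $e-c$ is invertible in $\mA$ and
\begin{equation}\label{eq:neumann}
  \norm{(e-c)\inv}_\mA\le1+\frac{\norm{c}_\mA}{(1-q)^{2C}}\,.
\end{equation}
\end{lem}

\begin{proof}
Write $g(t)=(1-t)^{-2C}=\sum_{n=0}^\infty w_nt^n$ for $|t|<1$. Then $w_0=1$,
and comparing coefficients in $g'(t)=2Cg(t)/(1-t)$ gives
$nw_n=2C(w_0+\dots+w_{n-1})$. We show by induction that
\begin{equation}\label{eq:power}
  \norm{c^{n+1}}_\mA\le w_n\,q^n\norm{c}_\mA\qquad\text{for all }n\ge0\,.
\end{equation}
This is clear for $n=0$. For $n\ge1$ and $i,j\ge0$ with $i+j=n-1$, the
inequality \eqref{eq:diff} and the induction hypothesis yield
\begin{equation}\label{eq:split}
  \norm{c^{n+1}}_\mA
  \le C\big(\norm{c^{i+1}}_\mA\,q^{j+1}+\norm{c^{j+1}}_\mA\,q^{i+1}\big)
  \le C(w_i+w_j)\,q^n\norm{c}_\mA\,.
\end{equation}
The average of $C(w_i+w_j)$ over these $n$ pairs $(i,j)$ is $w_n$, which
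proves \eqref{eq:power}. Hence
$\sum_{n=0}^\infty\norm{c^n}_\mA\le1+g(q)\norm{c}_\mA$. So the series
$\sum_{n=0}^\infty c^n$ converges in $\mA$, and its sum is the inverse
of $e-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By homogeneity we may assume that $\norm{a}_\mB=1$. Then $\norm{a}_\mA\ge1$
and $\kappa=\kappa(a)=\norm{a\inv}_\mB\ge1$. The positive element $b=a^*a$
has $\norm{b}_\mB=1$ and $\norm{b\inv}_\mB=\kappa^2$. Therefore $c=e-b$
satisfies
\[
  \norm{c}_\mB=1-\kappa^{-2}\qquad\text{and}\qquad
  \norm{c}_\mA\le1+2C\norm{a}_\mA\le(2C+1)\norm{a}_\mA\,.
\]
By Lemma~\ref{neumann} we have $b\inv\in\mA$, and so
$a\inv=b\inv a^*\in\mA$. Finally, \eqref{eq:diff} and \eqref{eq:neumann} give
\begin{equation}\label{eq:last}
\begin{split}
  \norm{a\inv}_\mA&\le C\big(\norm{b\inv}_\mA+\kappa^2\norm{a}_\mA\big)\\
  &\le C\big(1+(2C+1)\kappa^{4C}\norm{a}_\mA+\kappa^2\norm{a}_\mA\big)
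  \le C(2C+3)\,\kappa^{4C}\norm{a}_\mA\,,
\end{split}
\end{equation}
since $1\le\kappa^2\le\kappa^{4C}$.
\end{proof}

\begin{rems}
1. The passage to $a^*a$ and the Neumann series are standard, and are used
in the same way in~\cite{Sun05,GK13,SS19,ShS19}. For $C=1$ we have $w_n=n+1$,
and \eqref{eq:power} is the familiar estimate with which Rieffel sums the
Neumann series for a Leibniz seminorm~\cite[Proposition~3.1]{Rie10}. The
comparison with a scalar power series is Cauchy's method of majorants. What
we add is the averaging in \eqref{eq:split}, which produces a majorant with a
closed-form sum for every $C$.

2. The proof in~\cite{GK13} applies \eqref{eq:diff} only to squares and
assembles $c^n$ from the powers $c^{2^k}$ by submultiplicativity. Each binary
digit $1$ of $n$ then costs a factor $\norm{c}_\mA/\norm{c}_\mB$ and a power of
$2C$. This is the source of both squared logarithms in \eqref{eq:GK}. In
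\eqref{eq:split} every term contains only one $\mA$-norm, and these losses do
not occur.
\end{rems}

\section{Dependence on the Structure Constant}\label{sec:const}

In~\cite[Theorem~4.1]{GK13} the constants are made explicit in terms of
$u=2C$, where $u\ge2$ is assumed in the proof. The first two are
\begin{equation}\label{eq:gammas}
  \gamma_1=\exp\Big(1+\frac{8\ln u\,\ln^2(\ln u)}{\ln^22}\Big)
  \qquad\text{and}\qquad\gamma_2=\frac{16\ln u}{\ln^22}\,.
\end{equation}
To obtain such a logarithmic dependence on $u$, we use the middle pair $(i,j)$
in \eqref{eq:split} in place of the average. This extends to all exponents
the doubling estimate for $c^{2^k}$ from~\cite[Lemma~3.8]{BC91}
and~\cite{KS94}, which in turn refines an idea of Brandenburg~\cite{Bra75}.

\begin{thm}\label{log}
In the situation of Theorem~\ref{main} let $u=2C\ge2$ and
$m=\lceil\log_2u\rceil$. Then
\begin{equation}\label{eq:log}
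  \norm{a\inv}_\mA\le u^4\,m!\;\frac{\norm{a}_\mA}{\norm{a}_\mB^2}\,
  \kappa(a)^{2m+2}\,.
\end{equation}
If $\kappa(a)\ge5$, then
$u^4m!\,\kappa(a)^{2m+2}\le\gamma_1\exp(\gamma_2\ln^2\kappa(a))$ with the
constants \eqref{eq:gammas}.
\end{thm}

Thus for $\kappa(a)\ge5$ the first of the two bounds
in~\cite[Theorem~4.1]{GK13} is always valid.

\begin{proof}
Set $s=\log_2u\ge1$, and redefine $w_0=1$ and $w_n=(2n)^s=un^s$ for $n\ge1$.
For $n\ge1$ choose $i+j=n-1$ with $0\le i,j\le n/2$. Then $w_i,w_j\le n^s$, so
$C(w_i+w_j)\le w_n$, and the induction \eqref{eq:split} again proves
\eqref{eq:power}. Since $w_n\le u\,m!\binom{n+m}{m}$, summation gives
\begin{equation}\label{eq:neumann2}
  \norm{(e-c)\inv}_\mA\le1+\frac{u\,m!\,\norm{c}_\mA}{(1-q)^{m+1}}\,.
\end{equation}
Hence \eqref{eq:last} holds with $u\,m!\,\kappa^{2m+2}$ in place of
$\kappa^{4C}$. As $C(2C+3)\le u^3$, we obtain \eqref{eq:log}.

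For the last assertion put $\ell=\ln\ln u$. We have $m\le2s$ and
$\ln m\le\ell+\ln(2/\ln2)\le\ell^2+2$. Together with $4\ln u\le3s$ and
$\ln\kappa\ge1$ this yields
\[
  \ln\big(u^4m!\,\kappa^{2m+2}\big)\le3s+2s(\ell^2+2)+6s\ln\kappa
  \le2s\ell^2+13s\ln^2\kappa\,.
\]
It remains to note that $\ln\gamma_1\ge8s\ell^2$ and $\gamma_2\ge16s$.
\end{proof}

\section{Sharpness and Related Conditions}\label{sec:rel}

(i) The exponent $m+1$ in \eqref{eq:neumann2} cannot be lowered for general
pairs of Banach algebras. Fix an integer $m\ge1$, let $\mB=\ell^1(\bZ)$ with
convolution, and let $\mA$ be the $\ell^1$-algebra with the weight
$(1+|n|)^m$. By convexity, \eqref{eq:diff} holds with $2C=2^m$. For
$c=q\delta_1$ with $0<q<1$ we have $\norm{c}_\mA\le2^m$ and
\[
  \norm{(e-c)\inv}_\mA=\sum_{n=0}^\infty(1+n)^mq^n
  \ge\sum_{n=0}^\infty\binom{n+m}{m}q^n=(1-q)^{-m-1}\,.
\]
The passage to $a^*a$ squares the condition number, and we do not claim that
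the exponents in \eqref{eq:main} and \eqref{eq:log} are optimal.

(ii) The papers~\cite{Sun05,SS19,ShS19} treat weaker conditions, such as
$\norm{a^2}_\mA\le D\norm{a}_\mA^{1+\theta}\norm{a}_\mB^{1-\theta}$ with
$0<\theta<1$. Our argument needs an inequality for products of two different
powers that is linear in the $\mA$-norm, so it does not replace their proofs
in that generality.

\end{document}
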